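\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title{An elementary proof of the projection theorem for Assouad dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Ad}{\dim_{\mathrm{A}}}
\newcommand{\Bad}{\mathbf{Bad}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Orponen showed that the orthogonal projections of a set $F \subset \R^{2}$ have Assouad dimension at least $\min\{\Ad F,1\}$, apart from a set of directions of Hausdorff dimension zero. Wu later showed that the exceptional directions are countable. I give a short counting proof of both results, which needs no inverse theorems, tangent measures, entropy or ergodic theory.
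\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The main result and earlier proofs}
Write $\pi_{e}(x) = x \cdot e$ for $x \in \R^{2}$ and $e \in S^{1}$, and denote Assouad dimension (Definition \ref{d:assouad}) by $\Ad$. This note contains a new proof of the following theorem.

\begin{thm}\label{main}
For every $F \subset \R^{2}$, the set
\begin{displaymath}
\{e \in S^{1} : \Ad \pi_{e}(F) < \min\{\Ad F,1\}\}
\end{displaymath}
is at most countable. In particular, it has Hausdorff dimension zero.
\end{thm}

The statement is known, and it was reached in three stages.

\subsubsection*{Zero length}
Fraser and Orponen \cite{FO} proved that the exceptional set has zero length, in analogy with Marstrand's theorem \cite{Mar} for Hausdorff dimension. Fraser \cite{Fr} gave another proof, based on weak tangents, which also works in higher dimensions.

\subsubsection*{Zero Hausdorff dimension}
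The second assertion of Theorem \ref{main} is the main result of Orponen's paper \cite{Or}. His proof passes to a weak tangent of $F$, and selects a blow-up of a Frostman measure whose projections branch regularly in many directions. It then extracts an approximate product measure, and applies Shmerkin's inverse theorem for $L^{q}$ norms of convolutions \cite{Sh}.

\subsubsection*{Countability}
The first assertion is due to Wu \cite[Theorem 1.7]{Wu}, who also showed that the exceptional set can be infinite, and even dense. He deduces it from a projection theorem for ergodic CP-distributions, which in turn relies on Hochman's inverse theorem for entropy \cite{Ho}.

\medskip

So both \cite{Or} and \cite{Wu} first regularise $F$, and then appeal to a deep result on the growth of convolutions. The proof below does neither. It works with arbitrary finite subsets of $F$, and the place of the inverse theorem is taken by Lemma \ref{l:zigzag}, which follows from the triangle inequality. No result from the literature is needed, except that a limit along an ultrafilter is taken in the last step. The argument also gives a polylogarithmic covering bound for uniformly exceptional directions, see Remark \ref{r:polylog}.

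\subsection{Outline of the proof}
I will use the projections $\Pi_{t}(x,y) = x + ty$. After a routine reduction, we have numbers $s < d < 1$, a large integer $M$, and a set $E$ of slopes $t$ for which $\Pi_{t}(F)$ meets at most $M^{s}$ of the $M$ equal parts of any interval. We also have sets $P$, taken from rescaled copies of $F$, which occupy at least $M^{dn}$ squares of side $M^{-n}$. The goal is to show that $E$ is countable.

\subsubsection{Stable scales}
Fix $p \in P$ and a short interval around $\Pi_{t}(p)$. Take the points of $P$ in a horizontal strip containing $p$, and record, with a fixed relative precision, where their projections land in this interval. As the strip gets thinner, the record can only lose entries, so it changes a bounded number of times. When it does not change, $p$ is called \emph{stable}. This means that nearby points of the thick strip can be moved into the thin strip almost without changing $\Pi_{t}$.

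\subsubsection{Zigzags}
Let $t,t' \in E$, and consider a tube along the fibres of $\Pi_{t}$, whose width is $|t - t'|$ times its length. Suppose that it contains two stable points $p,p'$ at clearly different heights. We can then move from the height of $p$ to the height of $p'$ keeping $\Pi_{t'}$ almost fixed, and return keeping $\Pi_{t}$ almost fixed. Each round trip shifts $\Pi_{t}$ by roughly the same amount. This creates a long approximate arithmetic progression in $\Pi_{t}(P)$, which is impossible for $t \in E$.

\subsubsection{Counting}
The stable points in such a tube are therefore all at about the same height. If most points were stable at most scales, $P$ would be hardly larger than its projection, contrary to $d > s$. So, one of $t$ and $t'$ must show a definite amount of instability in tubes of aspect ratio $|t - t'|$. For each slope, this can only happen for boundedly many powers of $M$ as the aspect ratio. Hence $E$ is a countable union of separated sets.

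\section{Acknowledgements}
Several ideas here are borrowed. Comparing two exceptional directions inside tubes whose aspect ratio is the angle between them comes from \cite{Or}. So does playing the size of the projection against the size of the fibres, which goes back to Furstenberg's dimension conservation \cite{Fu}. Obtaining countability by splitting the exceptional set into separated pieces follows \cite{Wu}. Finding good scales by letting a bounded monotone quantity stabilise is a standard device, and a version of it appears in \cite[Section 3]{Or}. Multiplying branching bounds valid at most scales is also standard, compare \cite[Section 2]{Or2}.

Iterating a small translation to force Assouad dimension one is the mechanism used for self-similar sets by Fraser, Henderson, Olson and Robinson \cite{FHOR}. Alternating between two families of lines is reminiscent of the commutator argument of Einsiedler and Katok \cite{EK}. As far as I know, the new ingredients are Definition \ref{d:stable} and its use in Lemma \ref{l:zigzag}.

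\section{Finding stable scales}

\subsection{Notation}
The cardinality of a finite set $A$ is $|A|$, and $\N = \{0,1,2,\ldots\}$.

\begin{definition}[Assouad dimension]\label{d:assouad}
For a subset $A$ of $\R$ or $\R^{2}$, let $\Ad A$ be the infimum of all $a \geq 0$ with the following property. There is $C > 0$ such that, whenever $0 < r \leq R < \infty$, the part of $A$ in any ball of radius $R$ can be covered by at most $C(R/r)^{a}$ balls of radius $r$.
\end{definition}

For $t \in \R$, set $\Pi_{t}(x,y) := x + ty$. If $y(v)$ denotes the second coordinate of $v \in \R^{2}$, then
\begin{equation}\label{e:shear}
\Pi_{t}(v) = \Pi_{t'}(v) + (t - t')y(v), \qquad t,t' \in \R.
\end{equation}
Let $M \geq 2$ be an integer, to be chosen in Section \ref{s:reductions}. For $k \in \N$, a \emph{$k$-interval} is an interval $[aM^{-k},(a + 1)M^{-k})$ with $a \in \Z$. A \emph{$k$-square} is a product of two $k$-intervals, and a \emph{$k$-strip} is a set $\R \times I$, where $I$ is a $k$-interval. The $k$-strip containing $p \in \R^{2}$ is denoted $S_{k}(p)$.

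\subsection{Stable points}
In this subsection, $P \subset \R^{2}$ is any non-empty finite set.

\begin{definition}[Stability]\label{d:stable}
For $p \in P$, $t \in \R$ and $k,j \in \N$, let
\begin{displaymath}
V_{t}(p,k,j) := \big\{\lfloor M^{j + 3}\,\Pi_{t}(q - p) \rfloor : q \in P \cap S_{k}(p) \text{ and } |\Pi_{t}(q - p)| \leq M^{1 - j}\big\}.
\end{displaymath}
The point $p$ is \emph{$(t,k,j)$-stable} if $V_{t}(p,k + 1,j) = V_{t}(p,k,j)$.
\end{definition}

Two numbers with the same integer part differ by less than $1$. So, a $(t,k,j)$-stable point $p$ has the following property.
\begin{itemize}
\item[(S)] For every $q \in P \cap S_{k}(p)$ with $|\Pi_{t}(q - p)| \leq M^{1 - j}$, there is $q^{\ast} \in P \cap S_{k + 1}(p)$ with $|\Pi_{t}(q^{\ast} - q)| \leq M^{-j - 3}$.
\end{itemize}
For $n \geq 1$ and $m \in \N$, the frequency of instability at aspect ratio $M^{-m}$ is
\begin{displaymath}
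\beta_{P,n}(t,m) := \frac{|\{(p,k) \in P \times \{0,\ldots,n - 1\} : p \text{ is not $(t,k,k + m)$-stable}\}|}{n|P|} \in [0,1].
\end{displaymath}

\begin{lemma}\label{l:stable}
For all $t \in \R$, $n \geq 1$ and $\ell \in \N$,
\begin{displaymath}
\sum_{m = 0}^{\ell} \beta_{P,n}(t,m) \leq 2M^{4}\Big(1 + \frac{\ell}{n}\Big).
\end{displaymath}
\end{lemma}

\begin{proof}
Fix $p$ and $j$. The sets $V_{t}(p,k,j)$, $k \in \N$, form a decreasing sequence of subsets of $\Z \cap [-M^{4},M^{4}]$, and they all contain $0$. So there are at most $2M^{4}$ values of $k$ for which $p$ is not $(t,k,j)$-stable. If $0 \leq k < n$ and $0 \leq m \leq \ell$, then $j = k + m$ takes one of $n + \ell$ values. Hence each $p \in P$ fails to be $(t,k,k + m)$-stable for at most $2M^{4}(n + \ell)$ such pairs $(k,m)$. Sum over $p$, and divide by $n|P|$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Reductions}\label{s:reductions}
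Every $e = (e_{1},e_{2}) \in S^{1}$ with $e_{1} \neq 0$ satisfies $\pi_{e} = e_{1}\Pi_{t}$ for $t = e_{2}/e_{1}$, and the map $e \mapsto t$ is two-to-one. It is therefore enough to show that only countably many $t \in \R$ satisfy
\begin{equation}\label{e:exceptional}
\Ad \Pi_{t}(F) < \min\{\Ad F,1\}.
\end{equation}
Let $E(s,M)$ be the set of $t \in \R$ with the following property.
\begin{itemize}
\item[(E)] Whenever an interval $[a,b)$ is divided into $M$ half-open intervals of equal length, at most $M^{s}$ of them meet $\Pi_{t}(F)$.
\end{itemize}
If $\Ad \Pi_{t}(F) < s' < s$, then the number of intervals in (E) meeting $\Pi_{t}(F)$ is at most $CM^{s'}$, with $C$ independent of $a,b$ and $M$. So $t \in E(s,M)$ for all large $M$. Consequently, every $t$ satisfying \eqref{e:exceptional} lies in $E(s,M)$ for some rationals $s,d$ and some positive integer $M$, divisible by $8$, such that
\begin{equation}\label{e:constants}
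0 < s < d < \min\{\Ad F,1\} \quad \text{and} \quad M^{d - s} \geq 16.
\end{equation}
There are countably many such triples $(s,d,M)$. We fix one of them, and it remains to prove that $E := E(s,M)$ is countable. Note that $M > 16$.

Since $\Ad F > d$, there is an infinite set $\calN$ of positive integers such that, for each $n \in \calN$, some homothetic copy of $F$ meets at least $M^{dn}$ of the $n$-squares in $[0,1)^{2}$. Indeed, otherwise for all large $n$, the part of $F$ in any axis-parallel square of side $R$ could be covered by at most $M^{dn}$ squares of side $M^{-n}R$, and this would give $\Ad F \leq d$. Picking one point of the copy from each $n$-square it meets in $[0,1)^{2}$, we obtain sets $P_{n} \subset [0,1)^{2}$, $n \in \calN$, such that
\begin{itemize}
\item[(P1)] $|P_{n}| \geq M^{dn}$, and every $n$-square contains at most one point of $P_{n}$,
\item[(P2)] for every $t \in E$, property (E) holds with $P_{n}$ in place of $F$.
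\end{itemize}
Here (P2) holds because (E) is preserved by homotheties and by passing to subsets. Abbreviate $\beta_{n} := \beta_{P_{n},n}$. The theorem will follow quickly from Lemma \ref{l:stable} and the next proposition.

\begin{proposition}\label{p:main}
Let $t,t' \in E$ and $m \in \N$ satisfy $M^{-m - 1} < |t - t'| \leq M^{-m}$. Then there is $C \geq 1$, independent of $n$, such that
\begin{displaymath}
\beta_{n}(t,m) + \beta_{n}(t',m) \geq \frac{d - s}{2} - \frac{\log_{M} C}{n}, \qquad n \in \calN.
\end{displaymath}
\end{proposition}

In the next two subsections, $t,t',m$ and $n$ are fixed as in the proposition, and stability refers to the set $P := P_{n}$. A \emph{$k$-tube} is a set $S \cap \Pi_{t}^{-1}(I)$, where $S$ is a $k$-strip and $I$ is a $(k + m)$-interval. The $k$-tubes partition the plane, and each of them is a union of $M^{2}$ of the $(k + 1)$-tubes.

\subsection{Zigzagging between two stable points}

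\begin{lemma}\label{l:zigzag}
Let $k \in \N$, and let $p,p' \in P$ lie in the same $k$-tube. If $p$ is $(t,k,k + m)$-stable and $p'$ is $(t',k,k + m)$-stable, then the strips $S := S_{k + 1}(p)$ and $S' := S_{k + 1}(p')$ are equal or adjacent.
\end{lemma}

\begin{proof}
Suppose not. Then the distance $g$ between $S$ and $S'$ satisfies $M^{-k - 1} \leq g \leq M^{-k}$. Set
\begin{displaymath}
r := M^{-k - m} \quad \text{and} \quad h := |t - t'|\,g, \quad \text{so that} \quad M^{-2}r \leq h \leq r.
\end{displaymath}
For both $p$ and $p'$, property (S) applies up to distance $Mr$, and its error is at most $M^{-3}r \leq h/4$. For $q \in S$ and $q' \in S'$, the number $y(q' - q)$ has a fixed sign, and absolute value between $g$ and $3g$. So there is $\sigma \in \{-1,1\}$ such that
\begin{equation}\label{e:drift}
h \leq \sigma (t - t')y(q' - q) \leq 3h, \qquad q \in S, \ q' \in S'.
\end{equation}
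Both $S$ and $S'$ are contained in $S_{k}(p) = S_{k}(p')$, so \eqref{e:shear} gives
\begin{equation}\label{e:close}
|\Pi_{t}(u - v) - \Pi_{t'}(u - v)| \leq r, \qquad u,v \in S \cup S'.
\end{equation}

I claim that for every $q \in P \cap S$ with $|\Pi_{t}(q - p)| \leq Mr/2$, there is $q'' \in P \cap S$ with
\begin{equation}\label{e:step}
h/2 \leq \sigma \Pi_{t}(q'' - q) \leq 4h.
\end{equation}
Indeed, $|\Pi_{t}(p - p')| \leq r$ since $p$ and $p'$ share a $k$-tube. So, by \eqref{e:close},
\begin{displaymath}
|\Pi_{t'}(q - p')| \leq |\Pi_{t}(q - p')| + r \leq Mr/2 + 2r \leq Mr.
\end{displaymath}
Property (S) for $p'$ and $t'$ now yields $q' \in P \cap S'$ with $|\Pi_{t'}(q' - q)| \leq h/4$. By \eqref{e:close} again, $|\Pi_{t}(q' - q)| \leq 2r$, and hence $|\Pi_{t}(q' - p)| \leq Mr$. Property (S) for $p$ and $t$ then yields $q'' \in P \cap S$ with $|\Pi_{t}(q'' - q')| \leq h/4$. By \eqref{e:shear},
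\begin{displaymath}
\Pi_{t}(q'' - q) = \Pi_{t}(q'' - q') + \Pi_{t'}(q' - q) + (t - t')y(q' - q).
\end{displaymath}
The first two terms have absolute value at most $h/4$ each, so \eqref{e:step} follows from \eqref{e:drift}.

Starting from $q_{0} := p$, apply the claim repeatedly to obtain $q_{i} \in P \cap S$ for $0 \leq i < M/8$. This is possible, because at each stage
\begin{displaymath}
|\Pi_{t}(q_{i} - p)| \leq 4hi < Mh/2 \leq Mr/2.
\end{displaymath}
By \eqref{e:step}, the numbers $\Pi_{t}(q_{i})$ are pairwise at least $h/2$ apart, and they lie in an interval of the form $[a,a + Mh/2)$. They therefore occupy $M/8$ of its $M$ equal parts, and (P2) gives $M/8 \leq M^{s}$. But $M^{1 - s} > 16$ by \eqref{e:constants}, a contradiction.
\end{proof}

\subsection{Counting tubes}

\begin{proof}[Proof of Proposition \ref{p:main}]
For $p \in P$, let $B(p)$ be the set of $k \in \{0,\ldots,n - 1\}$ for which $p$ is not $(t,k,k + m)$-stable, or not $(t',k,k + m)$-stable. The average of $|B(p)|$ over $P$ is at most $\gamma n$, where
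\begin{displaymath}
\gamma := \beta_{n}(t,m) + \beta_{n}(t',m).
\end{displaymath}
Fix $B \subset \{0,\ldots,n - 1\}$, let $P^{B} := \{p \in P : B(p) = B\}$, and let $N_{k}$ be the number of $k$-tubes meeting $P^{B}$.

Consider a $k$-tube $T$ with $0 \leq k < n$. By (P2), the set $\Pi_{t}(P^{B} \cap T)$ meets at most $M^{s}$ of the $(k + m + 1)$-intervals. The set $P^{B} \cap T$ always meets at most $M$ of the $(k + 1)$-strips, and by Lemma \ref{l:zigzag} it meets at most two of them if $k \notin B$. Thus
\begin{displaymath}
N_{k + 1} \leq \begin{cases} 2M^{s}N_{k}, & k \notin B, \\ M^{1 + s}N_{k}, & k \in B. \end{cases}
\end{displaymath}
Since $P \subset [0,1)^{2}$, we have $N_{0} \leq (1 + |t|)M^{m} + 2$. Every $n$-tube meets at most $|t| + 3$ of the $n$-squares, so $|P^{B}| \leq (|t| + 3)N_{n}$ by (P1). Altogether,
\begin{displaymath}
|P^{B}| \leq C(2M^{s})^{n}M^{|B|},
\end{displaymath}
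where $C \geq 1$ depends only on $t,m$ and $M$.

There are $2^{n}$ choices for $B$. Using first (P1) and the convexity of $x \mapsto M^{-x}$, and at the end \eqref{e:constants}, we get
\begin{displaymath}
M^{(d - \gamma)n} \leq \sum_{p \in P} M^{-|B(p)|} = \sum_{B} M^{-|B|}|P^{B}| \leq C(4M^{s})^{n} \leq CM^{(d + s)n/2}.
\end{displaymath}
The proposition follows by taking logarithms.
\end{proof}

\subsection{Conclusion of the proof}
Fix a non-principal ultrafilter on $\calN$, and let $\beta(t,m)$ be the limit of $\beta_{n}(t,m)$ along it. Such limits exist for all bounded sequences, respect finite sums and non-strict inequalities, and agree with ordinary limits when those exist. So, Lemma \ref{l:stable} gives $\sum_{m = 0}^{\ell} \beta(t,m) \leq 2M^{4}$ for every $\ell$. It follows that, for each $t$, the set
\begin{displaymath}
\Bad(t) := \{m \in \N : \beta(t,m) \geq (d - s)/4\}
\end{displaymath}
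has at most $L := \lfloor 8M^{4}/(d - s) \rfloor$ elements. On the other hand, Proposition \ref{p:main} shows that, for $t,t' \in E$ and $m \in \N$,
\begin{equation}\label{e:final}
M^{-m - 1} < |t - t'| \leq M^{-m} \quad \Longrightarrow \quad m \in \Bad(t) \cup \Bad(t').
\end{equation}
Since the sets $\Bad(t)$ are finite, $E$ is the union of the sets
\begin{displaymath}
E_{\ell} := \{t \in E : \Bad(t) \subset [0,\ell)\}, \qquad \ell \in \N.
\end{displaymath}
By \eqref{e:final}, distinct points of $E_{\ell}$ are more than $M^{-\ell}$ apart. Hence each $E_{\ell}$ is countable, and so is $E$. This proves Theorem \ref{main}. \qed

\begin{remark}\label{r:polylog}
The proof also gives a quantitative bound, which I have not seen elsewhere: if $J$ is a unit interval and $\ell \in \N$, then $E \cap J$ can be covered by at most $(M(\ell + 1))^{L}$ closed intervals of length $M^{-\ell}$.

To see this, sort the slopes $t \in E \cap J$ into classes according to the set $B = \Bad(t) \cap [0,\ell)$. There are at most $(\ell + 1)^{L}$ classes. Fix one, and let $K_{m}$ be the least number of closed intervals of length $M^{-m}$ covering it. Then $K_{0} \leq 1$ and $K_{m + 1} \leq MK_{m}$. If $m < \ell$ and $m \notin B$, then by \eqref{e:final} the part of the class in any interval of length $M^{-m}$ has diameter at most $M^{-m - 1}$, so $K_{m + 1} \leq K_{m}$. Hence $K_{\ell} \leq M^{|B|} \leq M^{L}$, as required.
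\end{remark}

\end{document}
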